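\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Multivariate $\alpha$-Molecules Are the Best Frames\\ for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For piecewise $C^2$ images and videos, keeping the largest coefficients in a fixed curvelet or shearlet frame is essentially as efficient as any adaptive method. We investigate what remains of this principle when smoothness is replaced by convexity. Our data are differences of convex functions on $\R^d$, $d\ge5$, and the partial derivatives of such differences, $d\ge3$. These are precisely the dimensions in which wavelets miss the entropy exponent.

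We determine the best coefficient decay that any frame can achieve for these classes. The energy outside the $N$ largest coefficients is of order $N^{-r_*}$, without logarithmic factors, where $r_*$ is the positive root of $d^2r^2-(\kappa d+1)r-\kappa$, with $\kappa=3$ for the functions and $\kappa=1$ for the derivatives. This rate is attained by multivariate $\alpha$-molecules for exactly one $\alpha$, which lies strictly between the curvelet and the wavelet value. For derivatives in three dimensions, $r_*=(2+\sqrt{13})/9$ and $\alpha=(\sqrt{13}-2)/2$. The optimal frame rate is polynomially slower than the entropy rate. The latter is recovered if molecules with different $\alpha$ may be combined.
\end{abstract}

%------------------------------------------------------
\section{Introduction}
%------------------------------------------------------

Much of the success of wavelets goes back to a simple recipe: expand the data in a fixed system, keep the $N$ largest coefficients, and discard the rest. For balls in many Besov spaces, and for planar functions of bounded variation, the resulting error decays as fast as the metric entropy of the class permits \cite{DeV,CDPX}. Nothing substantial can then be gained by adapting the system to the data. A central aim of applied harmonic analysis has been to find equally good systems for multivariate data whose singularities spread along curves and surfaces.

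\subsection{Directional Representation Systems}

The standard model for such data is the class of cartoon-like functions, which are $C^2$ away from a $C^2$ hypersurface \cite{Don}. Wavelets are too isotropic for this class. Cand\`es and Donoho \cite{CD} showed that curvelets reach the entropy rate in the plane up to logarithmic factors, and shearlets do the same in three dimensions \cite{GL,KLL}.

These constructions were unified by the concepts of parabolic molecules \cite{GK} and $\alpha$-molecules \cite{GKKS}, which Flinth and Sch\"afer \cite{FS} carried over to all dimensions. At scale $s$, an $\alpha$-molecule oscillates across a plate of thickness $s^{-1}$ and width $s^{-\alpha}$. Wavelets correspond to $\alpha=1$, curvelets and shearlets to $\alpha=\frac12$. The main theorem of \cite{FS} allows approximation rates to be transferred between systems with the same $\alpha$.

Two questions remain. First, is there a natural class of data for which an intermediate $\alpha$ is indispensable? The application in \cite{FS} uses $\alpha=\frac12$, and in \cite{GKKS2,KLL,Sch} the choice of $\alpha$ mirrors a smoothness exponent built into the model. Second, when molecules miss the entropy rate, could a frame of some entirely different kind do better? Lower bounds for particular systems, as in \cite{Sch}, cannot decide this.

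\subsection{Convexity instead of Smoothness}

We answer both questions for convex functions and their gradients. Up to a sign and a quadratic term, these include squared distance functions, optimal transport potentials and maps, and the solutions of uniformly convex Hamilton--Jacobi equations together with their velocity fields \cite{CS}. Such gradients jump across surfaces, as cartoons do. However, neither the number nor the curvature of these surfaces is bounded.

The entropy of convex functions is classical \cite{Bro}, and so is their adaptive approximation by maxima of affine functions \cite{Dud}. For the entropy of Hamilton--Jacobi solutions see \cite{ACN}, and for recovery from point values \cite{BCDDPS}. Shearlet approximation of planar functions with cartoon-like derivatives is treated in \cite{Pet}. For the full classes, the best thresholding rate previously available was, to our knowledge, the wavelet rate, which uses only that the gradient is bounded and of bounded variation.

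\subsection{Our Contributions}

We compute the exact worst-case coefficient decay of frames of $\alpha$-molecules for every $\alpha\in(0,1]$ (Theorem~\ref{thm:mol}). Its exponent has a unique maximum $r_*$, attained at some $\alpha_*\in(\frac12,1)$. We then prove that no frame of $L^2(\R^d)$ does better (Theorem~\ref{thm:all}). The following table lists some of the resulting exponents $r$ in the squared error $N^{-r}$.
\begin{center}
\begin{tabular}{lc|ccc|c|c}
 & $d$ & $\alpha=1$ & $\alpha=\frac12$ & best frame & $\alpha_*$ & entropy\\ \hline
derivatives & 3 & 0.500 & 0.556 & 0.623 & 0.803 & 0.667\\
derivatives & 4 & 0.333 & 0.406 & 0.451 & 0.739 & 0.500\\
functions & 5 & 0.750 & 0.720 & 0.792 & 0.947 & 0.800\\
functions & 10 & 0.333 & 0.355 & 0.387 & 0.860 & 0.400
\end{tabular}
\end{center}
Thus the framework of \cite{FS} contains an optimal frame, and yet even this frame falls short of adaptive methods. In particular, for $d\ge5$, maxima of $N$ affine functions, which are ReLU networks with $O(N)$ weights, approximate convex functions at a polynomially better rate than $N$ terms of any Riesz basis. Elbr\"achter and Petersen \cite{EP} recently obtained gaps of this kind for specially constructed classes. Here the class is a classical one, and the gap is computed exactly. Theorem~\ref{thm:union} shows that it closes once different values of $\alpha$ may be combined.

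The upper bounds rest on an atomic decomposition of arbitrary convex functions (Theorem~\ref{thm:atoms}). Its cells are analogues of Macbeath regions \cite{BL}, and its multilevel structure resembles the ellipsoid covers of \cite{DDP}. The count of the cells is an integrated form of the volume-sensitive bound of Arya, Arya, da Fonseca and Mount \cite{AAFM}. We give a short proof by the logarithmic Laplace transform, a device borrowed from Klartag \cite{Kla}. The lower bound is an uncertainty principle in the spirit of Donoho and Stark \cite{DS}, with the wave propagator in place of the Fourier transform: a frame which represents all large spheres sparsely cannot do so for a field of small spheres.

\subsection{Outline}

Section~\ref{sec:main} introduces the classes and the frames and states the results. The atomic decomposition is constructed in Section~\ref{sec:atoms} and turned into approximation rates in Section~\ref{sec:upper}. The lower bounds are proved in Section~\ref{sec:lower}, which does not depend on the two sections before it.

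\subsection{Notation}

We write $B_t$ for the closed ball of radius $t$ about the origin, $|K|$ for the volume and $K^\circ$ for the polar of a set $K\subset\R^d$, and $x=(x',x_d)$. The Fourier transform is $\hat f(\xi)=\int f(x)e^{-2\pi i\ip{x,\xi}}dx$. The constants in $\lesssim$ and $\asymp$ may depend on $d$, on fixed cutoff functions, and on the frame under consideration. They never depend on the data, the scales, or $N$. The letter $L$ in an exponent stands for an arbitrarily large number, on which the constants may depend as well.

For $c\in\ell^2$, let $\tau_N(c)$ be the squared $\ell^2$-norm of what is left after the removal of $N$ entries of largest modulus. We shall use the elementary inequalities
\begin{equation}\label{eq:tail}
\tau_{N+N'}(c+c')^{\frac12}\le\tau_N(c)^{\frac12}+\tau_{N'}(c')^{\frac12},\qquad
\tau_N(c)\le \frac{\|c\|_1^2}{N},\qquad
\|c\|_2^2\le\tau_N(c)+N\|c\|_\infty^2 .
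\end{equation}
A family $\Phi=(\varphi_i)_i$ in $L^2(\R^d)$ is a frame if $A\|f\|_2^2\le\sum_i|\ip{f,\varphi_i}|^2\le B\|f\|_2^2$ for all $f$, with frame bounds $0<A\le B<\infty$. It is tight if $A=B$, and Parseval if $A=B=1$. We put $\tau_N(f;\Phi)=\tau_N((\ip{f,\varphi_i})_i)$. The function $f_N$ synthesized from the $N$ largest coefficients with the canonical dual frame satisfies $\|f-f_N\|_2^2\le A^{-1}\tau_N(f;\Phi)$.

%------------------------------------------------------
\section{Sparse Approximation of Convex Data}\label{sec:main}
%------------------------------------------------------

\subsection{The Model Classes}

Like cartoon-like functions, our data are compactly supported.

\begin{defi}
Let $\cS$ be the set of functions $u:\R^d\to\R$ with $\supp u\subset B_1$ for which $u+\frac12|\cdot|^2$ is convex. For $\beta\in\{1,2\}$ put
\[
\cK^\beta=\{\partial^\gamma(u-\tilde u):\ u,\tilde u\in\cS,\ |\gamma|=2-\beta\}.
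\]
\end{defi}

Throughout, $\gamma$ denotes a multi-index of order $2-\beta$. If $g$ is convex with $|g|\le1$ on $B_2$ and $\chi\ge0$ is a smooth cutoff supported in $B_1$, then a fixed multiple of $\chi g$ lies in $\cS$. So $\cK^2$ consists of localized differences of convex functions, and $\cK^1$ of their partial derivatives. The latter class contains $C^2$ edges locally, because $\partial_d\max\{0,x_d-g(x')\}$ is the indicator function of $\{x_d>g(x')\}$.

Along a line parametrized by arc length, $u'(t)+t$ is nondecreasing for $u\in\cS$. Since $u$ vanishes outside $B_1$, it is $2$-Lipschitz. Moreover, $\Delta u$ is a measure on $B_1$ with total mass zero and $\Delta u\ge-d$, so its total variation is at most $2d|B_1|$. Mollification and integration by parts give
\begin{equation}\label{eq:interp}
\|\nabla(u-\tilde u)\|_2^2\lesssim\|u-\tilde u\|_\infty,\qquad u,\tilde u\in\cS .
\end{equation}

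\begin{prop}
For small $\varepsilon>0$, the logarithm of the $\varepsilon$-covering number of $\cK^\beta$ in $L^2(\R^d)$ is of order $\varepsilon^{-d/\beta}$.
\end{prop}
\begin{proof}
By Bronshtein's theorem \cite{Bro}, uniformly bounded and uniformly Lipschitz convex functions on a cube have entropy $\lesssim\varepsilon^{-d/2}$ in the supremum norm. Together with \eqref{eq:interp} this yields the upper bound. For the lower bound, sum about $h^{-d}$ disjointly supported bumps $\pm h^2\phi((\cdot-x_i)/h)$, with a fixed small smooth $\phi$. Then choose $2^{ch^{-d}}$ sign patterns which differ pairwise in a fixed proportion of the places.
\end{proof}

The benchmark for the squared error is therefore $N^{-2\beta/d}$. If $d\le2\beta$, wavelets already reach the exponent $2\beta/d$, because the gradients of the functions in $\cS$ have bounded variation \cite{DeV,CDPX,CDDD}. From now on we assume
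\[
d>2\beta,\qquad\text{and we put}\qquad\kappa=2\beta-1 .
\]

\subsection{Frames of $\alpha$-Molecules}\label{ssec:frames}

As in \cite{FS}, we work with one anchor system and transfer its properties to other systems. Our anchor is a band-limited shearlet frame of the usual pyramid-adapted kind. Fix smooth real functions as follows.
\begin{itemize}
\item $V_0$ is supported in $B_1$, $V$ is supported in $\{\frac12\le|\xi|\le2\}$, and $V_0^2+\sum_{j\ge0}V(2^{-j}\cdot)^2=1$.
\item $\zeta_1,\dots,\zeta_d$ are homogeneous of degree $0$ on $\R^d\setminus\{0\}$, $\sum_i\zeta_i^2=1$, and $\zeta_i(\xi)=0$ if $|\xi_i|<|\xi|/(2\sqrt d)$.
\item $v$ is supported in $[-1,1]^{d-1}$, and $\sum_{l\in\Z^{d-1}}v(\cdot-l)^2=1$.
\end{itemize}
Let $\alpha\in[0,1]$ and $j\ge0$. We always abbreviate
\[
s=2^j,\qquad w=s^{-\alpha}.
\]
The windows and matrices at scale $j$ in the $d$th pyramid are
\[
W_\nu(\xi)=V(\xi/s)\,\zeta_d(\xi)\,v\big(s^{1-\alpha}\xi'/\xi_d-l\big),\qquad
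M_\nu x=\big(s^\alpha x',\ s^\alpha\ip{l,x'}+sx_d\big),\qquad\nu=(d,j,l).
\]
Only nonzero windows are kept, so that $|l|\lesssim s^{1-\alpha}$. The other pyramids are obtained by cyclic permutation of the coordinates. At scale $j=0$ we add the window $V_0$, with the identity matrix. The following properties hold uniformly in $\alpha$ and $\nu$.
\begin{enumerate}
\item[(F1)] The functions $G_\nu=W_\nu(M_\nu^T\cdot)$ are supported in a fixed ball and have uniformly bounded derivatives of each order. The supports of the $W_\nu$ have bounded overlap.
\item[(F2)] $\det M_\nu=s\,w^{-(d-1)}$, $\|M_\nu\|\lesssim s$, and $\|M_\nu^{-1}\|\lesssim w$.
\item[(F3)] If $\xi\in\supp W_\nu$, each column of $M_\nu^T$ can be written as $t\xi+z$ with $|t|\lesssim1$ and $|z|\lesssim1/w$.
\end{enumerate}
Indeed, in the $d$th pyramid we have $\xi=M_\nu^T\eta=s^\alpha(\eta',0)+\eta_d(s^\alpha l,s)$. The last factor of the window becomes $v(\eta'/\eta_d)$, and $|\eta_d|\asymp1$ on the support.

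Choose $q>0$ such that all $G_\nu$ are supported in a cube of side length $1/q$. For $\lambda=(\nu,k)$, $k\in\Z^d$, define
\[
\hat\psi_\lambda(\xi)=q^{d/2}(\det M_\nu)^{-1/2}\,W_\nu(\xi)\,e^{-2\pi i\ip{\xi,x_\lambda}},\qquad x_\lambda=qM_\nu^{-1}k .
\]
Expansion in a Fourier series gives $\sum_k|\ip{g,\psi_{\nu,k}}|^2=\|W_\nu\hat g\|_2^2$. Hence $SH_\alpha=(\psi_\lambda)_\lambda$ is a Parseval frame. We denote the set of indices at scale $j$ by $\Lambda_j$.

\begin{defi}
A frame $(\varphi_i)_i$ of $L^2(\R^d)$ is \emph{of type $\alpha$} if the matrix $(|\ip{\psi_\lambda,\varphi_i}|)_{i,\lambda}$, formed with $SH_\alpha$, has bounded row sums and bounded column sums.
\end{defi}

The cross-Gramian of such a frame is bounded on $\ell^1$, $\ell^2$ and $\ell^\infty$. Examples are supplied by \cite{FS}. By \cite[Theorem~2.5]{FS}, two systems of $\alpha$-molecules of sufficiently high order, with scales bounded below, have a cross-Gramian dominated by $\omega_\alpha^{-k}$. Here $\omega_\alpha$ is the index distance and $k$ may be prescribed. Their parametrizations are called $(\alpha,k)$-consistent if $\omega_\alpha^{-k}$ has bounded row and column sums. The system $SH_\alpha$ consists of $\alpha$-shearlet molecules of infinite order, and any two $\alpha$-shearlet parametrizations are consistent for $k>d$ \cite[Theorem~5.3, Proposition~5.6]{FS}. So every frame of $\alpha$-molecules of sufficiently high order, with scales bounded below and consistent with $SH_\alpha$, is of type $\alpha$. This includes all frames of $\alpha$-shearlet molecules of sufficiently high order, band-limited or compactly supported.

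\subsection{The Optimal Rate}

For $\alpha\in(0,1]$ define
\[
r_1(\alpha)=\frac{\kappa}{\alpha(d-1)},\qquad r_2(\alpha)=\frac{\kappa d+1+\alpha(d-1)}{d^2},\qquad r(\alpha)=\min\{r_1(\alpha),r_2(\alpha)\}.
\]
Note that $1/d<r(\alpha)\le r_2(1)=2\beta/d<1$.

\begin{theo}\label{thm:mol}
Let $\alpha\in(0,1]$ and let $\Phi$ be a frame of type $\alpha$. Then
\[
\sup_{f\in\cK^\beta}\tau_N(f;\Phi)\asymp N^{-r(\alpha)},\qquad N\ge1 .
\]
\end{theo}

The exponent $r_1$ comes from a single singular sphere of unit size, which favors wide molecules. The exponent $r_2$ comes from many small spheres, which favor narrow ones. The function $r_1$ decreases and $r_2$ increases, with $r_1(\frac12)>r_2(\frac12)$ and, since $d>2\beta$, $r_1(1)<r_2(1)$. Thus $r(\alpha)$ has a unique maximum $r_*=r_1(\alpha_*)=r_2(\alpha_*)$, where
\begin{equation}\label{eq:rstar}
r_*=\frac{\kappa d+1+\sqrt{(\kappa d+1)^2+4\kappa d^2}}{2d^2}<\frac{2\beta}{d},\qquad
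\alpha_*=\frac{\kappa}{(d-1)r_*}\in\Big(\frac12,1\Big).
\end{equation}
Our main theorem states that leaving the framework of molecules does not help. It assumes no localization and no structure of any kind.

\begin{theo}\label{thm:all}
Let $\Phi$ be an arbitrary frame of $L^2(\R^d)$. There is $c>0$, depending only on $d$ and the frame bounds, such that for infinitely many $N$ some $f\in\cK^\beta$ satisfies
\[
\tau_N(f;\Phi)\ge c\,\big(N^{-r_*}+\|f\|_2^2\big).
\]
\end{theo}

We postpone the proofs and first translate the result into statements about approximation errors.

\begin{cor}\leavevmode
\begin{enumerate}
\item[(i)] For every tight frame, $\limsup_N N^{r_*}\sup_{f\in\cK^\beta}\|f-f_N\|_2^2$ is positive. For $SH_{\alpha_*}$ it is finite. It is also positive if $f_N$ is a best $N$-term approximation in any Riesz basis.
\item[(ii)] Let $\beta=2$, $d\ge5$, and let $\mathcal C$ be the class of convex $1$-Lipschitz functions $g:B_1\to[-1,1]$. In every Riesz basis of $L^2(B_1)$, the worst squared error of best $N$-term approximation on $\mathcal C$ is $\gtrsim N^{-r_*}$ for infinitely many $N$.
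\item[(iii)] For every frame $\Phi$ and every $r>r_*$, all $u$ in a residual subset of $(\cS,\|\cdot\|_\infty)$ satisfy $\sup_{N,\gamma}N^r\tau_N(\partial^\gamma u;\Phi)=\infty$.
\end{enumerate}
\end{cor}
\begin{proof}
(i) For a tight frame, $\tau_N(f;\Phi)=A\ip{f-f_N,f}\le A\|f-f_N\|_2\|f\|_2$. The functions in Theorem~\ref{thm:all} obey $\|f\|_2^2\lesssim\tau_N(f;\Phi)$, hence $\|f-f_N\|_2^2\gtrsim\tau_N(f;\Phi)$. Finiteness follows from Theorem~\ref{thm:mol}. In a Riesz basis, the squared error of best $N$-term approximation is comparable to $\tau_N(f;\Phi)$, where $\Phi$ is the dual basis.

(ii) Complete the basis by an orthonormal basis of $L^2(\R^d\setminus B_1)$. On $B_1$, each $f\in\cK^2$ equals $3(g-\tilde g)$ with $g,\tilde g\in\mathcal C$. Now use (i), with $\lfloor N/2\rfloor$ terms for each of $g$ and $\tilde g$.

(iii) The set $\cS$ is compact and convex. By \eqref{eq:interp}, the subset on which the supremum is at most $n$ is closed. If it had an interior point $u_0$, it would contain $(1-\varepsilon)u_0+\varepsilon\cS$ for some $\varepsilon>0$. Then \eqref{eq:tail} would give $\tau_N\lesssim N^{-r}$ on all of $\cK^\beta$, contrary to Theorem~\ref{thm:all}. Baire's theorem finishes the proof.
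\end{proof}

Part (ii) should be compared with the squared error $O(N^{-4/d})$ of maxima of $N$ affine functions \cite{Dud}. For redundant systems, Theorem~\ref{thm:all} concerns the frame coefficients and not arbitrary $N$-term combinations. The next result shows that this distinction is essential, even under a polynomial restriction on the search depth.

\begin{theo}\label{thm:union}
There are subsets $\mathcal D_1\subset\mathcal D_2\subset\cdots$ of $\bigcup_{\alpha\in[0,1]}SH_\alpha$ with $\#\mathcal D_N\lesssim N^{2d+1}$ such that, for every $f\in\cK^\beta$, some linear combination $g$ of $N$ elements of $\mathcal D_N$ satisfies $\|f-g\|_2^2\lesssim N^{-2\beta/d}$.
\end{theo}

%------------------------------------------------------
\section{Atomic Decomposition of Convex Functions}\label{sec:atoms}
%------------------------------------------------------

Let $E$ be a symmetric positive definite matrix. An \emph{$E$-atom} is a function $a=a_0(E^{-1}(\cdot-x_0))$, where $a_0$ is smooth, supported in $B_1$, and $\|a_0\|_{C^n}\le C_n$ for all $n$. The constants $C_n$ depend only on $n$ and $d$. We allow ourselves to enlarge them finitely many times.

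\begin{theo}\label{thm:atoms}
Every $u\in\cS$ is a uniformly convergent sum
\[
u=\sum_{h\in\{1,\frac12,\frac14,\dots\}}u_h,\qquad u_h=h^2\sum_i a_{h,i}.
\]
For each $h$, the $a_{h,i}$ are finitely many $E_{h,i}$-atoms whose supports lie in $B_2$ and have uniformly bounded overlap. The eigenvalues of $E_{h,i}$ lie in $[h^2/(6\sqrt d),\,h]$, and
\begin{equation}\label{eq:count}
\sum_i\frac1{\det E_{h,i}}\lesssim h^{-2d}.
\end{equation}
\end{theo}

Estimate \eqref{eq:count} allows $h^{-d}$ round atoms of diameter $h$, but fewer thin ones.

\subsection{Symmetric Sections}

Fix $u\in\cS$ and put $F=u+|\cdot|^2$. For $x\in\R^d$ and $0<h\le1$ let
\[
S_h(x)=\{y\in\R^d:\ F(x+y)+F(x-y)-2F(x)\le h^2\}.
\]
The second difference is an even convex function of $y$, and it lies between $|y|^2$ and $4|y|+2|y|^2$. Hence $S_h(x)$ is a symmetric convex body with
\begin{equation}\label{eq:size}
B_{h^2/6}\subset S_h(x)\subset B_h .
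\end{equation}
Let $\ell_x$ be an affine function supporting $F$ at $x$. The function $F-\ell_x$ is nonnegative, vanishes at $x$, and has the same second differences as $F$. Therefore
\begin{equation}\label{eq:flat}
0\le F-\ell_x\le h^2\qquad\text{on }x+S_h(x).
\end{equation}

\begin{lemm}\label{lem:slow}
If $z\in x+\frac18S_h(x)$, then $\frac14S_h(x)\subset S_h(z)\subset4S_h(x)$.
\end{lemm}
\begin{proof}
Assume at first only $z\in x+\frac12S_h(x)$, and let $y\in\frac12S_h(x)$. By \eqref{eq:flat}, the second difference of $F$ at $z$ with step $y$ is at most $2h^2$. By convexity, the one with step $y/2$ is at most $h^2$. This proves the first inclusion. Under the hypothesis of the lemma it follows that $x\in z+\frac12S_h(z)$, so $x$ and $z$ may be interchanged.
\end{proof}

\subsection{A Volume Estimate}

A small section forces the gradient of $F$ to sweep out a large set. Since the gradient is bounded, this can happen only rarely.

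\begin{lemm}\label{lem:volume}
We have $\int_{B_3}|S_h(x)|^{-2}\,dx\lesssim h^{-2d}$.
\end{lemm}
\begin{proof}
Let $F^*$ be the Legendre transform of $F$, which is finite and continuous. For $x\in B_3$ consider
\[
P(x)=\{p:\ F(x)+F^*(p)-\ip{x,p}\le h^2\}=\{p:\ F(x+y)\ge F(x)+\ip{p,y}-h^2\text{ for all }y\}.
\]
Testing with $y=p/|p|$ shows $P(x)\subset B_{10}$.

We first bound $|P(x)|$ from below. Put $g(y)=(F-\ell_x)(x+y)$ and $Z=\{g\le h^2\}$, a convex body with $0$ in its interior. Let $p\in h^2Z^\circ$. On $Z$ we have $g\ge0\ge\ip{p,\cdot}-h^2$. If $y=ty_0$ with $y_0\in\partial Z$ and $t>1$, then $g(y)\ge th^2\ge\ip{p,y}$. Thus $P(x)\supset\nabla\ell_x+h^2Z^\circ$. The symmetric body $K=Z\cap(-Z)$ satisfies $\frac12K\subset S_h(x)$ and $K^\circ\subset Z^\circ-Z^\circ$. John's ellipsoid theorem gives $|Z^\circ-Z^\circ|\lesssim|Z^\circ|$ and $|K||K^\circ|\gtrsim1$. Consequently
\begin{equation}\label{eq:polar}
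|P(x)|\gtrsim h^{2d}\,|S_h(x)|^{-1}.
\end{equation}

Next we introduce the smooth function
\[
\Psi(x)=h^2\log\int_{B_{10}}\exp\big(h^{-2}(\ip{x,p}-F^*(p))\big)\,dp .
\]
Let $\pi_x$ be the probability density on $B_{10}$ proportional to $\exp(-h^{-2}(F(x)+F^*(p)-\ip{x,p}))$. Then $\nabla\Psi(x)$ is its mean, and $h^2D^2\Psi(x)$ is its covariance matrix $\Sigma_x$. In particular $\Psi$ is strictly convex, and $\nabla\Psi$ is injective with values in $B_{10}$. Hence $\int_{B_3}\det D^2\Psi\le|B_{10}|$.

The exponential above is at most $1$ everywhere and at least $e^{-1}$ on $P(x)$, so $\pi_x\le e/|P(x)|$. By Markov's inequality, the ellipsoid $\nabla\Psi(x)+\Sigma_x^{1/2}B_{\sqrt{2d}}$ has probability at least $\frac12$. It follows that $\det\Sigma_x\gtrsim|P(x)|^2$. By \eqref{eq:polar},
\[
\det D^2\Psi(x)\gtrsim h^{-2d}|P(x)|^2\gtrsim h^{2d}|S_h(x)|^{-2},
\]
and integration over $B_3$ proves the claim.
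\end{proof}

\subsection{Construction of the Atoms}

\begin{proof}[Proof of Theorem~\ref{thm:atoms}]
For a smooth function $g$ write
\[
[g]_{n,x,h}=\sup\{|D^ng(x)[y_1,\dots,y_n]|:\ y_1,\dots,y_n\in S_h(x)\},\qquad n\ge0 .
\]
Fix $h$. By Lemma~\ref{lem:slow}, the norms with unit balls $(8\sqrt d)^{-1}S_h(x)$ form a slowly varying metric with constant $4$. H\"ormander's theorem on such metrics \cite[Theorem~1.4.10]{Hor} provides points $x_i$ for which the cells $\Omega_i=x_i+(8\sqrt d)^{-1}\operatorname{int}S_h(x_i)$ cover $\R^d$ with overlap bounded in terms of $d$. It also provides nonnegative $\theta_i\in C_c^\infty(\Omega_i)$ with $\sum_i\theta_i=1$ and $[\theta_i]_{n,x,h}\le C_{n,d}$. By \eqref{eq:size} the cover is locally finite. Put
\[
F_h=\sum_i\theta_i\,\ell_{x_i}.
\]
Then $0\le F-F_h\le h^2$ by \eqref{eq:flat}.

Let $x\in\Omega_i$. By Lemma~\ref{lem:slow}, the set $x+\frac18S_h(x)$ is contained in $x_i+S_h(x_i)$. On this set, \eqref{eq:flat} gives $|\ell_{x_i}-\ell_x|\le h^2$. As the difference is affine, $[\ell_{x_i}-\ell_x]_{n,x,h}\le8h^2$ for all $n$. The Leibniz rule, applied to $F_h-\ell_x=\sum_i\theta_i(\ell_{x_i}-\ell_x)$, now yields
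\begin{equation}\label{eq:Fh}
[F_h-\ell_x]_{n,x,h}\le C_{n,d}\,h^2,\qquad x\in\R^d,\ n\ge0 .
\end{equation}
Define $g_1=F_1-|\cdot|^2$ and $g_h=F_h-F_{2h}$ for $h\le\frac12$. Since $S_h(x)\subset S_{2h}(x)$, we may apply \eqref{eq:Fh} at both levels and subtract. This gives $[g_h]_{n,x,h}\le C_{n,d}h^2$. For $x\in B_2$ the same bound holds for $g_1$, by \eqref{eq:Fh} and the Lipschitz bound on $u$.

Take a smooth function $\chi_1$, supported in $B_2$ and equal to $1$ on $B_1$, and set
\[
u_h=\chi_1g_h,\qquad a_{h,i}=h^{-2}\chi_1\theta_i\,g_h ,
\]
keeping only the cells which meet $B_2$. The partial sums of $\sum_hu_h$ equal $\chi_1(F_h-|\cdot|^2)$ and converge uniformly to $u$.

By John's theorem there is a symmetric positive definite $E_{h,i}$ with $E_{h,i}B_1\subset S_h(x_i)\subset\sqrt d\,E_{h,i}B_1$. Its eigenvalues lie in the stated range by \eqref{eq:size}. We have $\Omega_i\subset x_i+E_{h,i}B_1$, and $E_{h,i}B_1\subset4S_h(x)$ for $x\in\Omega_i$. So $a_{h,i}$ is an $E_{h,i}$-atom. Finally, the cells we kept lie in $B_3$, and $|S_h(x)|\asymp|\Omega_i|\asymp\det E_{h,i}$ on $\Omega_i$. Therefore
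\[
\sum_i\frac1{\det E_{h,i}}\lesssim\sum_i\int_{\Omega_i}\frac{dx}{|S_h(x)|^2}\lesssim h^{-2d}
\]
by Lemma~\ref{lem:volume}.
\end{proof}

%------------------------------------------------------
\section{Sparse Approximation with $\alpha$-Molecules}\label{sec:upper}
%------------------------------------------------------

We now estimate the coefficients of each layer $u_h$ at each scale $j$, both in $\ell^1$ and in $\ell^2$.

\subsection{Coefficient Estimates}

Let $m$ be a fixed function which is smooth on $\R^d\setminus\{0\}$, and on all of $\R^d$ if $j=0$. Define
\[
C_j^mg=\Big(\int m(\xi/s)\,\hat g(\xi)\,\overline{\hat\psi_\lambda(\xi)}\,d\xi\Big)_{\lambda\in\Lambda_j}.
\]
This amounts to replacing $W_\nu$ by $\overline{m(\cdot/s)}\,W_\nu$. By (F2), the new windows still satisfy (F1). In particular $\|C_j^mg\|_2\lesssim\|g\|_2$. In this subsection the constants are uniform in $\alpha\in[0,1]$, except where we write $\lesssim_\alpha$.

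\begin{lemm}\label{lem:support}
Let $g\in L^2(\R^d)$ be supported in $B_2$. For $\rho\ge4$,
\[
\sum_{|x_\lambda|\ge\rho}|(C_j^mg)_\lambda|\lesssim(s\rho)^d(\rho/w)^{-L}\|g\|_2 .
\]
If $\alpha>0$, then $\|C_j^mg\|_1\lesssim_\alpha s^{d/2}\|g\|_2$.
\end{lemm}
\begin{proof}
There are $\lesssim(sw)^{d-1}$ windows at scale $j$. By (F2), the number of $\lambda\in\Lambda_j$ with $|x_\lambda|\le\rho$ is therefore $\lesssim(s\rho)^d$. If $|x_\lambda|\ge4$ and $x\in B_2$, then $|M_\nu(x-x_\lambda)|\gtrsim|x_\lambda|/w$. So (F1) gives $|(C_j^mg)_\lambda|\lesssim(|x_\lambda|/w)^{-L}\|g\|_2$, and summation over dyadic shells proves the first claim. For the second, take $\rho=4$ and $L>d/\alpha$, and apply the Cauchy--Schwarz inequality to the remaining $\lesssim s^d$ entries.
\end{proof}

The next estimate holds whatever the orientation and the shape of the atom.

\begin{lemm}\label{lem:atom}
Let $a$ be an $E$-atom, where $\|E\|\le h$ and $\delta$ is the smallest eigenvalue of $E$. Then
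\[
\|C_j^ma\|_1\lesssim(1+s\delta)\,\max\{1,h/w\}^{d-1}\,(w^{d-1}/s)^{1/2}.
\]
\end{lemm}
\begin{proof}
Assume first that $\|E\|\le w$. Let $G_\nu$ denote the modified and rescaled window. Then
\[
(C_j^ma)_{\nu,k}=q^{d/2}(\det M_\nu)^{1/2}\det E\int\hat a_0(EM_\nu^T\eta)\,\overline{G_\nu(\eta)}\,e^{2\pi i\ip{\eta,\,qk-M_\nu x_0}}\,d\eta .
\]
Put $\xi=M_\nu^T\eta$. By (F3), the columns of $EM_\nu^T$ have length $\lesssim1+|E\xi|$ on the support of the integrand. The derivatives of $\hat a_0$ decay rapidly. Hence all $\eta$-derivatives of $\hat a_0(EM_\nu^T\eta)\overline{G_\nu(\eta)}$ up to order $d+1$ are $\lesssim(1+|E\xi|)^{-d-1}$. Integration by parts gives
\[
|(C_j^ma)_{\nu,k}|\lesssim\frac{(\det M_\nu)^{-1/2}}{(1+|qk-M_\nu x_0|)^{d+1}}\int_{\supp W_\nu}\frac{\det E\;d\xi}{(1+|E\xi|)^{d+1}} .
\]
We sum over $k$ and then over $\nu$, using the bounded overlap. This yields $\|C_j^ma\|_1\lesssim(w^{d-1}/s)^{1/2}$.

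In general, let $E'$ arise from $E$ by replacing each eigenvalue $\delta_n$ with $\min\{\delta_n,w\}$. A smooth partition of unity adapted to the lattice $d^{-1/2}E'\Z^d$ splits $a$ into $E'$-atoms. Since $w\ge1/s$, their number is
\[
\lesssim\prod_n\max\{1,\delta_n/w\}\le(1+s\delta)\max\{1,h/w\}^{d-1}.
\]
The first case applies to each of them.
\end{proof}

For $f=\partial^\gamma(u-\tilde u)\in\cK^\beta$ put $c_{j,h}=(\ip{\partial^\gamma(u_h-\tilde u_h),\psi_\lambda})_{\lambda\in\Lambda_j}$. Extended by zero, these sequences add up to the coefficient sequence of $f$. Define
\[
e_{j,h}=\frac{h\,s^{1-\beta}}{1+sh^2},\qquad n_{j,h}=\frac{1}{s\,h^{d+1}}\max\Big\{\frac hw,\frac wh\Big\}^{d-1},
\]
and note that $\sum_he_{j,h}\lesssim s^{-\kappa/2}$.

\begin{prop}\label{prop:layer}
We have
\[
\|c_{j,h}\|_2\lesssim e_{j,h},\qquad\|c_{j,h}\|_1\lesssim e_{j,h}\,n_{j,h}^{1/2},\qquad\text{and, if $\alpha>0$,}\qquad\|c_{j,h}\|_1\lesssim_\alpha e_{j,h}\,s^{d/2}.
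\]
For $\rho\ge4$, the entries with $|x_\lambda|\ge\rho$ have $\ell^1$-norm $\lesssim(s\rho)^d\rho^{-L}e_{j,h}$.
\end{prop}
\begin{proof}
It suffices to treat $u_h=h^2\sum_ia_i$. Let $\delta_i$ be the smallest eigenvalue of $E_i$ and put $\epsilon_i=(1+s\delta_i)^{-1}$. Since $\det E_i\le\delta_ih^{d-1}$ and $\delta_i\gtrsim h^2$, we have
\begin{equation}\label{eq:eps}
\epsilon_i\le\frac{h^{d-1}}{s\det E_i},\qquad\epsilon_i\lesssim\frac1{1+sh^2}.
\end{equation}
Put $g'=h^2\sum_{s\delta_i\le1}a_i$ and $g''=h^2\sum_{s\delta_i>1}s^{-4}\Delta^2a_i$. The second sum is empty if $j=0$. The coefficients of $\partial^\gamma u_h$ at scale $j$ are
\[
s^{2-\beta}\big(C_j^{m'}g'+C_j^{m''}g''\big),\qquad m'(\xi)=(2\pi i\xi)^\gamma,\quad m''(\xi)=m'(\xi)\,|2\pi\xi|^{-4}.
\]
Now $\delta_i^4\Delta^2a_i$ is again an $E_i$-atom. So both $g'$ and $g''$ have the form $g=h^2\sum_i\epsilon_i^4\tilde a_i$, with $E_i$-atoms $\tilde a_i$ supported in $\supp a_i$. The bounded overlap, \eqref{eq:eps} and \eqref{eq:count} give
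\[
\|g\|_2^2\lesssim h^4\sum_i\epsilon_i^8\det E_i\lesssim\frac{h^{2d+2}}{s^2(1+sh^2)^2}\sum_i\frac1{\det E_i}\lesssim\big(s^{\beta-2}e_{j,h}\big)^2 .
\]
This proves the first estimate. By Lemma~\ref{lem:support} it also proves the third one and the final assertion. In the same way,
\[
h^2\sum_i\epsilon_i^3\lesssim\frac{h^{d+1}}{s(1+sh^2)}\sum_i\frac1{\det E_i}\lesssim h^{-d}\,s^{\beta-2}e_{j,h}.
\]
The second estimate now follows from Lemma~\ref{lem:atom}, because $h^{-d}\max\{1,h/w\}^{d-1}(w^{d-1}/s)^{1/2}=n_{j,h}^{1/2}$.
\end{proof}

\subsection{Summation and Transfer of the Approximation Rate}

We shall twice use the following consequence of the geometric series. Let $0<r<1$, and let $(e,n)$ range over a countable family of pairs of positive numbers. If the sums of $e\,n^{r/2}$ over the dyadic blocks $2^k\le n<2^{k+1}$, $k\in\Z$, are uniformly bounded, then
\begin{equation}\label{eq:sum}
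N^{-1/2}\sum_{n\le N}e\,n^{1/2}+\sum_{n>N}e\ \lesssim\ N^{-r/2}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:mol}]
Let $r=r(\alpha)$. To each pair $(j,h)$ we attach $e=e_{j,h}$ and $n=\min\{s^d,n_{j,h}\}$. We verify the hypothesis of \eqref{eq:sum} separately in two ranges.

\paragraph*{\underline{$h\le w$:}}
Define $h_0$ by $h_0^2=s^{-1-(1+\alpha(d-1))/d}$ and put $t=h/h_0$. Then $n_{j,h}=s^{-1}w^{d-1}h^{-2d}=s^dt^{-2d}$ and $e\le t\,h_0s^{1-\beta}=t\,s^{-dr_2(\alpha)/2}$. Hence
\[
n=s^d\max\{1,t\}^{-2d},\qquad e\,n^{r/2}\le t\max\{1,t\}^{-dr}.
\]

\paragraph*{\underline{$h>w$:}}
Put $t=sh^2$. Then $n_{j,h}=s^{\alpha(d-1)}/t\le s^d$ and $e=s^{-\kappa/2}t^{1/2}/(1+t)$. Since $r\le r_1(\alpha)$,
\[
n=s^{\alpha(d-1)}/t,\qquad e\,n^{r/2}\le t^{(1-r)/2}/(1+t).
\]

In either range, only boundedly many pairs $(j,h)$ have $t$ and $n$ in prescribed dyadic intervals. Since $1/d<r<1$, both majorants are summable over dyadic values of $t$. So \eqref{eq:sum} holds.

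Let $c'$ be the sum of the $c_{j,h}$ with $n\le N$, and $c''$ the sum of the others. By Proposition~\ref{prop:layer} and \eqref{eq:sum},
\[
N^{-1/2}\|c'\|_1+\|c''\|_2\lesssim N^{-r/2}.
\]
Because $SH_\alpha$ is a Parseval frame, the coefficient sequence of $f$ in $\Phi$ is $\mathbf Gc'+\mathbf Gc''$, where $\mathbf G=(\ip{\psi_\lambda,\varphi_i})_{i,\lambda}$. This matrix is bounded on $\ell^1$ and $\ell^2$. By \eqref{eq:tail},
\[
\tau_N(f;\Phi)^{1/2}\le N^{-1/2}\|\mathbf Gc'\|_1+\|\mathbf Gc''\|_2\lesssim N^{-r/2}.\qedhere
\]
\end{proof}

\subsection{Combining Different Scalings}

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Let $\mathcal D_N$ consist of the $\psi_\lambda\in SH_\alpha$ with $s=2^j\le N$, $|x_\lambda|\le4N$ and $j\alpha\in\Z$. For $j=0$ these functions do not depend on $\alpha$. The count in the proof of Lemma~\ref{lem:support} gives $\#\mathcal D_N\lesssim N^{2d+1}$.

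The operator $g\mapsto\sum_{\lambda\in\Lambda_j}\ip{g,\psi_\lambda}\psi_\lambda$ is a Fourier multiplier which does not depend on $\alpha$. We may therefore choose $\alpha$ separately for each term of
\[
f=\sum_{j,h}f_{j,h},\qquad f_{j,h}=\sum_{\lambda\in\Lambda_j}(c_{j,h})_\lambda\psi_\lambda,\qquad\|f_{j,h}\|_2\lesssim e_{j,h}.
\]
Put $t=sh$. If $t\le1$ we take $\alpha=1$, and otherwise we choose $\alpha$ so that $w=h$. Proposition~\ref{prop:layer} gives $\|c_{j,h}\|_1\lesssim e_{j,h}n^{1/2}$ with $n=s^d\max\{1,t\}^{-d-1}$. Since $e_{j,h}\le ts^{-\beta}$, we obtain $e_{j,h}\,n^{\beta/d}\le\min\{t,t^{-1/d}\}$. As before, \eqref{eq:sum} holds, now with $r=2\beta/d$.

Discard the terms with $n>N$, the terms with $s>N$, and in the remaining terms the entries with $|x_\lambda|>4N$. The three errors in $L^2$ are $\lesssim N^{-\beta/d}$, $\lesssim N^{-\kappa/2}$ and $\lesssim N^{2d-L}$, so their sum is $\lesssim N^{-\beta/d}$. What is left is a combination of elements of $\mathcal D_N$, all of norm at most $1$, whose coefficients have $\ell^1$-norm $X\lesssim N^{1/2-\beta/d}$. By Maurey's lemma \cite{Pis}, such a combination lies within $XN^{-1/2}$ of a combination of $N$ of these elements.
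\end{proof}

%------------------------------------------------------
\section{Proof of the Lower Bounds}\label{sec:lower}
%------------------------------------------------------

Fix an arbitrary frame $\Phi=(\varphi_i)_i$ and a large frequency $R$. Until the end of Subsection~\ref{ssec:proofall}, all constants, including the required size of $R$, depend only on $d$ and the frame bounds.

\subsection{Auxiliary Lemmas}

We begin with the classical estimate for the kernel of the wave propagator. For $\phi\in C_c^\infty((0,\infty))$, $n\ge2$ and $t\in\R$,
\begin{equation}\label{eq:kernel}
\Big|\int_{\R^n}e^{2\pi i(\ip{x,\xi}+t|\xi|)}\phi(|\xi|/R)\,d\xi\Big|\lesssim R^n(1+R|t|)^{-\frac{n-1}2}\big(1+R\big||x|-|t|\big|\big)^{-L}.
\end{equation}
To see this, write the Fourier transform of the surface measure of the unit sphere as $\sum_\pm e^{\pm2\pi i|y|}b_\pm(|y|)$, with symbols $b_\pm$ of order $-(n-1)/2$ \cite[Chapter~VIII]{Ste}. Integration by parts in the radial variable gives \eqref{eq:kernel} with $1+R|x|$ in place of $1+R|t|$. It remains to use $1+R|t|\le(1+R|x|)(1+R||x|-|t||)$.

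Fix $\phi$ supported in $[\frac12,2]$ with $\|\phi(|\cdot|)\|_{L^2(\R^d)}=1$, and define the spherical waves $\sigma_t$ on $\R^d$ by
\[
\hat\sigma_t(\xi)=R^{-d/2}\phi(|\xi|/R)\,e^{2\pi it|\xi|},\qquad R^{-1}\le t\le\tfrac12 .
\]
Write the integral in \eqref{eq:kernel} as $K_n(|x|^2)$. The Bessel identity $(z^{-\mu}J_\mu(z))'=-z^{-\mu}J_{\mu+1}(z)$ gives $K_n'=-\pi K_{n+2}$. In particular, \eqref{eq:kernel} also controls the derivatives of $\sigma_t=R^{-d/2}K_d(|\cdot|^2)$.

Fix a smooth $\chi\ge0$, supported in $B_1$ and equal to $1$ on $B_{3/4}$. We call $g=\sum_m\varepsilon_m\sigma_t(\cdot-y_m)$ a \emph{$t$-field} if the sum is finite, $\varepsilon_m=\pm1$, and every ball of any radius $\rho$ contains $\lesssim(1+\rho/t)^d$ of the points $y_m$.

\begin{lemm}\label{lem:field}
There is $c>0$ such that, for every $t$-field $g$, the real and imaginary parts of $cR^{-3/2}t^{(d+1)/2}\chi g$ belong to $\cK^2$.
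\end{lemm}
\begin{proof}
By Taylor's formula,
\[
\sigma_t(x)=\int_0^\infty p(\rho)\,(\rho^2-|x|^2)_+\,d\rho,\qquad p(\rho)=2\pi^2R^{-d/2}\rho\,K_{d+4}(\rho^2).
\]
Since $Rt\ge1$, we have $1+\rho/t\le2(1+R|\rho-t|)$. So \eqref{eq:kernel} with $n=d+4$ yields
\[
I:=\int_0^\infty|p(\rho)|(1+\rho/t)^{d+2}\,d\rho\lesssim t\,R^{d/2+3}(Rt)^{-(d+3)/2}=R^{3/2}t^{-(d+1)/2}.
\]
The real and imaginary parts of $g$ are differences of two functions of the form
\[
b=\sum_m\int_0^\infty p_m(\rho)\,(\rho^2-|\cdot-y_m|^2)_+\,d\rho,\qquad0\le p_m\le|p| .
\]
The function $(\rho^2-|\cdot|^2)_+$ and its gradient vanish outside $B_\rho$ and are bounded by $\rho^2$ and $2\rho$. Its Hessian is $-2\,\mathbf 1_{B_\rho}\mathrm{Id}$ plus a positive semidefinite measure on the sphere. The condition on the $y_m$ therefore gives $|b|+|\nabla b|\lesssim I$ and $D^2b\ge-CI\,\mathrm{Id}$. By the product rule, $D^2(\chi b)\ge-C'I\,\mathrm{Id}$. Thus $\chi b/(C'I)\in\cS$.
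\end{proof}

It is convenient to collect the relevant coefficients in one sequence,
\[
Tg=R^{\beta-2}\big(\ip{\partial^\gamma(\chi g),\varphi_i}\big)_{|\gamma|=2-\beta,\ i},\qquad U_t(y)=T\big(\sigma_t(\cdot-y)\big).
\]
The entries of these sequences will be indexed by $k=(\gamma,i)$.

\begin{lemm}\label{lem:back}
If a $t$-field $g$ satisfies $\tau_{2dN}(Tg)\gtrsim X+\|Tg\|_2^2$ for some $X>0$, then some $f\in\cK^\beta$ satisfies
\[
\tau_N(f;\Phi)\gtrsim X\,t^{d+1}R^{-\kappa}+\|f\|_2^2 .
\]
\end{lemm}
\begin{proof}
By Lemma~\ref{lem:field}, the real and imaginary parts of the functions $cR^{-3/2}t^{(d+1)/2}\partial^\gamma(\chi g)$ are at most $2d$ elements of $\cK^\beta$. By the first inequality in \eqref{eq:tail}, one of them has $\tau_N(f;\Phi)\gtrsim t^{d+1}R^{-\kappa}\tau_{2dN}(Tg)$. By the lower frame bound, all of them have $\|f\|_2^2\lesssim t^{d+1}R^{-\kappa}\|Tg\|_2^2$.
\end{proof}

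Let $Q\subset B_{1/4}$ be a fixed cube centered at the origin.

\begin{lemm}\label{lem:U}
For $R^{-1}\le t\le\frac12$ the following hold.
\begin{enumerate}
\item[(i)] $\|U_t(y)\|_2\lesssim1$ for all $y$, and $\int_{|y|\ge2}\|U_t(y)\|_2^2\,dy\lesssim R^{-1}$.
\item[(ii)] If $t\le\frac14$ and $y\in Q$, then $\|(1-\chi)\sigma_t(\cdot-y)\|_{H^1}\lesssim R^{-L}$ and $\|U_t(y)\|_2\gtrsim1$.
\item[(iii)] Each entry satisfies $\int_{\R^d}|U_{t,k}(y)|^2\,dy\lesssim R^{-d}$.
\end{enumerate}
\end{lemm}
\begin{proof}
If $\supp\hat g\subset B_{2R}$, the upper frame bound gives $\|Tg\|_2\lesssim\|g\|_2$. For $|y|\ge2$, the sphere of radius $t$ about $y$ has distance at least $|y|/4$ from $B_1$. So \eqref{eq:kernel} gives $\|U_t(y)\|_2\lesssim(R|y|)^{-L}$, which proves (i). In (ii) the sphere lies in $B_{1/2}$, and the first estimate again follows from \eqref{eq:kernel}. The second one then follows from the lower frame bound and $R^{\beta-2}\max_\gamma\|\partial^\gamma\sigma_t\|_2\asymp1$. Finally, for every test function $b$,
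\[
\Big|\int b(y)U_{t,k}(y)\,dy\Big|\le\|T(\sigma_t*b)\|_2\lesssim\|\hat\sigma_t\|_\infty\|b\|_2\lesssim R^{-d/2}\|b\|_2 .
\]
This is (iii).
\end{proof}

\subsection{Random Fields of Small Spheres}

Suppose that the coefficients of a sphere of radius $t$ are spread over at least $(Rt)^d$ entries. We show that a random field of $t^{-d}$ such spheres then needs about $R^d$ coefficients, as many as there are degrees of freedom at frequency $R$.

\begin{lemm}\label{lem:random}
There is $\eta>0$ with the following property. Let $R^{-1}\le t\le\frac14$ and $D\ge1$. Assume that $U_t=U'+U''$ on $Q$, where $U',U''$ are measurable and, for all $k$ and all $y\in Q$,
\begin{equation}\label{eq:hyp}
|U'_k(y)|^2\le D(Rt)^{-d},\qquad\int_Q|U'_k|^2\le DR^{-d},\qquad\int_Q\|U''\|_2^2\le\eta .
\end{equation}
Then for every $N\le\eta R^d/D$ some $f\in\cK^\beta$ satisfies $\tau_N(f;\Phi)\gtrsim tR^{-\kappa}+\|f\|_2^2$.
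\end{lemm}
\begin{proof}
Divide $Q$ into $J=\lceil1/t\rceil^d$ congruent cubes. Choose a uniformly distributed point $y_m$ in each of them and a random sign $\varepsilon_m$, all independently. Then $g=\sum_m\varepsilon_m\sigma_t(\cdot-y_m)$ is a $t$-field. Its sequence $z=Tg=\sum_m\varepsilon_mU_t(y_m)$ splits as $z=z'+z''$ in accordance with $U_t=U'+U''$. By Lemma~\ref{lem:U} there is $c_0>0$ such that
\[
c_0J\le\E\|z\|_2^2=\frac J{|Q|}\int_Q\|U_t\|_2^2\lesssim J .
\]
In the same way $\E\|z''\|_2^2\lesssim\eta J$ and $\E|z_k'|^2\lesssim DJR^{-d}$. Taking $\eta\le1$, we also get $\E\|z'\|_2^2\lesssim J$.

The summands of $z'_k$ are independent and symmetric, and $(Rt)^{-d}\le JR^{-d}$. Hence
\[
\E|z'_k|^4\le3\big(\E|z'_k|^2\big)^2+\sum_m\E|U'_k(y_m)|^4\lesssim DJR^{-d}\,\E|z'_k|^2 .
\]
Summation over $k$ gives $\E\|z'\|_4^4\lesssim DJ^2R^{-d}$. Applying the Cauchy--Schwarz inequality on the $2dN$ largest entries of $z$, we find
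\[
\|z\|_2^2\le\tau_{2dN}(z)+2\|z''\|_2^2+2(2dN)^{1/2}\|z'\|_4^2 .
\]
The last two terms have expectation $\lesssim(\eta+\eta^{1/2})J$, which is at most $c_0J/2$ for small $\eta$. Consequently
\[
\E\,\tau_{2dN}(z)\ge\tfrac12\E\|z\|_2^2\ge\tfrac14\E\big(c_0J+\|z\|_2^2\big).
\]
For some realization the outer inequality holds without the expectations. Lemma~\ref{lem:back} with $X=J\ge t^{-d}$ completes the proof.
\end{proof}

We shall apply this lemma with the radius
\begin{equation}\label{eq:t}
t=R^{-(1+\alpha(d-1))/d},\qquad\text{for which}\qquad(Rt)^{-d}=R^{-(1-\alpha)(d-1)},\quad tR^{-\kappa}=R^{-d\,r_2(\alpha)}.
\end{equation}
For $\alpha\in(0,1]$ and large $R$ it lies in $[R^{-1},\frac14]$.

\subsection{Proof of Theorem~\ref{thm:all}}\label{ssec:proofall}

Let $\alpha=\alpha_*$, let $t$ be given by \eqref{eq:t}, and put
\[
N_1=\lceil R^{\alpha(d-1)}\rceil,\qquad\epsilon=\frac{\eta}{4|B_2|}.
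\]
We distinguish whether or not the frame represents all spheres of radius $\frac12$ with about $N_1$ coefficients.

\paragraph*{\underline{Case 1: $\tau_{2dN_1}(U_{1/2}(y))\ge\epsilon$ for some $y\in\R^d$.}}
A single translate of $\sigma_{1/2}$ is a $\frac12$-field, and $\|U_{1/2}(y)\|_2\lesssim1$. Lemma~\ref{lem:back} with $X=1$ gives $f\in\cK^\beta$ with $\tau_{N_1}(f;\Phi)\gtrsim R^{-\kappa}+\|f\|_2^2$. Since $R^{-\kappa}\ge N_1^{-r_1(\alpha)}=N_1^{-r_*}$, the assertion holds for $N=N_1$.

\paragraph*{\underline{Case 2: $\tau_{2dN_1}(U_{1/2}(y))<\epsilon$ for all $y\in\R^d$.}}
Put $\vartheta=(\epsilon/(2dN_1))^{1/2}$. Split $U_{1/2}(y)=Y'(y)+Y''(y)$, where $Y'(y)$ retains the entries of modulus greater than $\vartheta$. By the last inequality in \eqref{eq:tail}, $\|Y''(y)\|_2^2\le2\epsilon$ for all $y$. Lemma~\ref{lem:U}(i) gives, for large $R$,
\begin{equation}\label{eq:small}
\int_{\R^d}\|Y''\|_2^2\le2\epsilon|B_2|+CR^{-1}\le\eta .
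\end{equation}
By Lemma~\ref{lem:U}(iii), each entry of $Y'$ satisfies, as a function of $y$,
\begin{equation}\label{eq:large}
\|Y'_k\|_{L^2}^2\lesssim R^{-d},\qquad\|Y'_k\|_{L^1}\le\vartheta^{-1}\|Y'_k\|_{L^2}^2\lesssim N_1^{1/2}R^{-d}.
\end{equation}

We now pass from radius $\frac12$ to radius $t$. Take $\tilde\phi\in C_c^\infty((0,\infty))$ with $0\le\tilde\phi\le1$ and $\tilde\phi=1$ on $[\frac12,2]$, and define $H$ by
\[
\hat H(\xi)=\tilde\phi(|\xi|/R)\,e^{2\pi i(t-\frac12)|\xi|}.
\]
Then $H$ is an even Schwartz function and $\sigma_t=H*\sigma_{1/2}$. By the linearity of $T$ we obtain, entry by entry,
\[
U_t=H*U_{1/2}=U'+U'',\qquad U'=H*Y',\quad U''=H*Y'' .
\]
Convolution with $H$ is a contraction on $L^2$. So the last two conditions in \eqref{eq:hyp} follow from \eqref{eq:large} and \eqref{eq:small}. Since $|t-\frac12|\ge\frac14$, estimate \eqref{eq:kernel} gives $\|H\|_\infty\lesssim R^{(d+1)/2}$. Together with \eqref{eq:large} and \eqref{eq:t}, this yields the first condition:
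\[
|U'_k(y)|^2\le\|H\|_\infty^2\|Y'_k\|_{L^1}^2\lesssim N_1R^{-(d-1)}\lesssim(Rt)^{-d}.
\]
Thus Lemma~\ref{lem:random} applies with some $D\lesssim1$. For $N_2=\lfloor\eta R^d/D\rfloor$ it gives $f\in\cK^\beta$ with
\[
\tau_{N_2}(f;\Phi)\gtrsim R^{-d\,r_2(\alpha)}+\|f\|_2^2\gtrsim N_2^{-r_*}+\|f\|_2^2 .
\]

For every large $R$ the assertion therefore holds with $N=N_1$ or with $N=N_2$. Both numbers tend to infinity with $R$, and the theorem follows. \qed

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:mol}}

Now let $\Phi$ be of type $\alpha\in(0,1]$. A translate of $\sigma_t$ is orthogonal to $\psi_\lambda\in SH_\alpha$ unless $s\asymp R$, and so are its derivatives. For these scales, (F1) and (F2) give
\[
R^{\beta-2}\|\partial^\gamma\psi_\lambda\|_1\lesssim R^{-(1+\alpha(d-1))/2},\qquad\|\hat\psi_\lambda\|_1\lesssim R^{(1+\alpha(d-1))/2}.
\]
We pair the first bound with $\|\sigma_{1/4}\|_\infty\lesssim R^{1/2}$, which follows from \eqref{eq:kernel}, and the second with $\|\hat\sigma_t\|_\infty\lesssim R^{-d/2}$. By Lemma~\ref{lem:U}(ii) the cutoff $\chi$ changes the coefficients only by $O(R^{-L})$. Since the cross-Gramian is bounded on $\ell^\infty$, we conclude that
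\[
\|U_{1/4}(0)\|_\infty^2\lesssim R^{-\alpha(d-1)},\qquad\|U_t(y)\|_\infty^2\lesssim R^{-(1-\alpha)(d-1)}\quad\text{for }y\in Q,\ t\le\tfrac14 .
\]

By the first estimate, \eqref{eq:tail} and Lemma~\ref{lem:U}(ii), we have $\tau_{2dN}(U_{1/4}(0))\gtrsim1$ if $R^{\alpha(d-1)}$ is a sufficiently large constant multiple of $N$. Lemma~\ref{lem:back} then gives $\sup_f\tau_N(f;\Phi)\gtrsim R^{-\kappa}\asymp N^{-r_1(\alpha)}$.

By the second estimate and Lemma~\ref{lem:U}(iii), the hypothesis \eqref{eq:hyp} holds with $U''=0$, the radius \eqref{eq:t}, and some $D\lesssim1$. Choosing $R^d=DN/\eta$, we obtain $\sup_f\tau_N(f;\Phi)\gtrsim N^{-r_2(\alpha)}$.

Both bounds hold for all large $N$, and by monotonicity for all $N\ge1$. \qed

\end{document}
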